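\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The optimal Hausdorff gauge for Navier-Stokes and liquid crystals inequalities without maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

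\begin{document}
\maketitle

\begin{abstract}
In 1982, L. Caffarelli, R. Kohn and L. Nirenberg proved that the singular set $\Sg$ of a suitable weak solution of the Navier-Stokes equations satisfies $\PP^1(\Sg)=0$. Z. Lei and X. Ren later obtained $\PP^h(\Sg)=0$ for the gauge $h(r)=r\log\frac1r$. G. Koch studied a ``liquid crystals inequality'' which retains the local energy inequality of the Lin-Liu model, but not its evolution equations or its maximum principle. He proved $\PP^{\frac92+\delta}(\Sg)=0$ in general, and $\PP^1(\Sg)=0$ under an additional condition on the director field.

We show that no additional condition is needed, and that in fact $\PP^h(\Sg)=0$ for every gauge $h$ such that $\int_0^1 (rh(r))^{-1/2}\,dr=\infty$. This includes $h(r)=r\log^2\frac1r$, and so improves the theorem of Lei and Ren even for the Navier-Stokes equations.

The integral test is exact for Koch's inequality: whenever the integral converges, we construct a solution with $\PP^h(\Sg)>0$.
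\end{abstract}

\section{Introduction}
\noindent
The model of nematic liquid crystals studied by Fang-Hua Lin and Chun Liu in \cite{linliu95,linliu} couples a velocity field $u$ and a pressure $p$ to a director field $d$. With all physical constants normalized, it reads
\begin{equation}\label{system}
\boxed{\begin{array}{rcl}
u_t-\D u+\dv(u\otimes u+\n d\odot\n d)+\n p&=&0\\[4pt]
\dv u&=&0\\[4pt]
d_t-\D d+(u\cdot\n)d+f(d)&=&0
\end{array}}
\end{equation}
on $\Omega_T:=\Omega\times(0,T)$, where $\Omega\subseteq\R^3$ is open and $u,d$ take values in $\R^3$. Here $f(d)=4(|d|^2-1)d$, $(u\otimes u)_{ij}=u_iu_j$ and $(\n d\odot\n d)_{ij}=\partial_id\cdot\partial_jd$. For $d\equiv0$ these are the Navier-Stokes equations.

The fields $u$ and $\n d$ scale in the same way, so we combine them into
$$v:=(u,\n d)\,,\qquad |v|^2=|u|^2+|\n d|^2\,,\qquad |\n v|^2=|\n u|^2+|\n^2d|^2\,.$$
We denote the stress and the energy flux by
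$$J:=u\otimes u+\n d\odot\n d\,,\qquad \F:=\left(\tfrac12|v|^2+p\right)u+(\n d\odot\n d)u\,.$$
Smooth solutions of (\ref{system}) satisfy the pressure equation $-\D p=\dv\dv J$ and, for each test function $\phi$, the local energy identity (see \cite[Section 2]{koch})
\begin{equation}\label{identity}
\begin{split}
&\frac{d}{dt}\int_\Omega\frac{|v|^2}2\phi\,dx+\int_\Omega|\n v|^2\phi\,dx\\
&\qquad=\int_\Omega\left[\frac{|v|^2}2(\phi_t+\D\phi)+\F\cdot\n\phi-\phi\,\n[f(d)]:\n d\right]dx\,.
\end{split}
\end{equation}
Weak solutions in the energy class are called suitable if $p\in L^{3/2}$ and the integrated form of (\ref{identity}) holds with ``$\leq$'' for all $\phi\geq0$.

For the Navier-Stokes equations, the study of the singular set $\Sg$ of such solutions began with V. Scheffer \cite{scheffer77}. Caffarelli, Kohn and Nirenberg \cite{ckn} proved that $\PP^1(\Sg)=0$ (see Definition \ref{defgauge} below); other proofs are in \cite{lin,ladyser}. Choe and Lewis \cite{choelewis} replaced the gauge $r$ by $r\log^\alpha\frac1r$ with $\alpha<\frac3{44}$, and the range of $\alpha$ was enlarged in \cite{rww}. The strongest result of this kind that we know is due to Lei and Ren \cite{leiren}. They reach $\alpha=1$, and remark that a further factor $\log\log\log\frac1r$ can be included. For (\ref{system}), Lin and Liu \cite{linliu} proved $\PP^1(\Sg)=0$, using the bound on $d$ supplied by the maximum principle for the third equation.

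Scheffer \cite{scheffer85} pointed out that the argument of \cite{ckn} does not use the evolution equation, and so applies to solutions of what he called the ``Navier-Stokes inequality''. In \cite{scheffer87} he constructed such solutions whose singular sets have dimension arbitrarily close to one; see O\.za\'nski \cite{ozanski} for a simplified account. Koch \cite{koch} introduced the corresponding inequality for (\ref{system}), where the maximum principle is no longer available. He proved that $\PP^{\frac92+\delta}(\Sg)=0$ for all $\delta>0$, and that $\PP^1(\Sg)=0$ provided that
\begin{equation}\label{morrey}
\sup_{z\in\Omega_T}\ \limsup_{r\searrow0}\frac1{r^{2+\frac\sigma2}}\iint_{Q_r(z)}|d|^\sigma\left(|u|^3+|\n d|^3\right)^{1-\frac\sigma6}<\infty
\end{equation}
for some $\sigma\in(5,6)$. In \cite{koch22}, assuming $p\in L^{5/3}$ but not (\ref{morrey}), he bounded the parabolic box-counting dimension of the set of forward singularities by $\frac{55}{13}$.\footnote{For the Navier-Stokes equations, Lu, Chi and Ren \cite{lcr} have recently obtained the bound $\frac{15}{13}$. We do not consider the box-counting dimension here.} These works leave open the following question:

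\medskip\noindent
{\bf Exactly how large can the singular set of a solution of Koch's inequality be?}
\medskip

We answer it on the scale of generalized Hausdorff measures, by means of two observations. The first is elementary: the energy bounds give $|d|^2\in L^1_tL^\infty_x$ locally, so Gr\"onwall's lemma removes $|d|$ from the local energy inequality altogether. The second is responsible for the gain over \cite{leiren}. At a positive proportion of the scales $r$ around a singular point, the dissipation occurring at length scale $r$ is at least a fixed multiple of $\sqrt{rb}$, where $b$ is the dissipation occurring there at all length scales up to $r$.

The assumptions in our main result are those of \cite[Theorem 1]{koch}, without (\ref{morrey}).

\begin{thm}\label{main}
Let $\Omega\subseteq\R^3$ be open, let $T,\bar C\in(0,\infty)$, and let $u,d:\Omega_T\to\R^3$ and $p:\Omega_T\to\R$ have the following properties:
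\begin{enumerate}
\item the energy and pressure bounds
\begin{equation}\label{spaces}
u,d,\n d\in L^\infty(0,T;L^2(\Omega))\,,\quad \n u,\n^2d\in L^2(\Omega_T)\,,\quad p\in L^{\frac32}(\Omega_T)\,;
\end{equation}
\item incompressibility,
\begin{equation}\label{divfree}
\dv u=0\quad\text{in }\mathcal D'(\Omega_T)\,;
\end{equation}
\item the pressure equation
\begin{equation}\label{pressure}
-\D p=\dv\dv J\quad\text{in }\mathcal D'(\Omega_T)\,;
\end{equation}
\item for all non-negative $\phi\in\mathcal C_0^\infty(\Omega\times(0,\infty))$ and a.e.\ $t\in(0,T)$,\footnote{By approximation from a countable family of test functions, it does not matter whether the exceptional set of times is allowed to depend on $\phi$.} the local energy inequality
\begin{equation}\label{lei}
\boxed{\begin{aligned}
&\int_{\Omega\times\{t\}}|v|^2\phi\,dx+\int_0^t\!\!\int_\Omega|\n v|^2\phi\,dx\,d\tau\\
&\quad\leq\bar C\int_0^t\bigg\{\int_\Omega\left[|v|^2|\phi_t+\D\phi|+|d|^2|\n d|^2\phi\right]dx\\
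&\hspace{9em}+\bigg|\int_\Omega\F\cdot\n\phi\,dx\bigg|\bigg\}\,d\tau\,.
\end{aligned}}
\end{equation}
\end{enumerate}
Denote by $\Sg$ the set of points of $\Omega_T$ having no neighborhood in which $|v|$ is essentially bounded. Then $\PP^h(\Sg)=0$ for every gauge $h$ (see Definition \ref{defgauge}) such that
\begin{equation}\label{test}
\int_0^1\frac{dr}{\sqrt{r\,h(r)}}=\infty\,.
\end{equation}
In particular $\PP^1(\Sg)=0$, and $\PP^h(\Sg)=0$ for $h(r)=r\left(\log\frac1r\right)^2\left(\log\log\frac1r\right)^2$.
\end{thm}

\noindent
Condition (\ref{test}) cannot be weakened, even when there is no director field.

\begin{thm}\label{sharp}
Let $h$ be a gauge for which the integral in (\ref{test}) is finite. Let $\Omega\subset\R^3$ be non-empty, open and bounded, and let $T>0$ and $\bar C>1$. Then there is a triple $(u,d,p)$ with $d\equiv0$ which satisfies (\ref{spaces})--(\ref{lei}) and has $\PP^h(\Sg)>0$.
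\end{thm}

\noindent
Thus the gauge $r\log^\alpha\frac1r$, $\alpha\geq0$, gives measure zero to the singular set of every solution if and only if $\alpha\leq2$. The measures in these statements are defined as follows.

\begin{definition}[Gauges and parabolic Hausdorff measure]\label{defgauge}
A gauge is a non-decreasing function $h:(0,1]\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r$ is non-increasing. With $Q_r(x,t):=B_r(x)\times(t-r^2,t)$, we set, for $\Sigma\subseteq\R^3\times\R$,
$$\PP^h(\Sigma):=\lim_{\delta\searrow0}\ \inf\bigg\{\sum_jh(s_j)\ \bigg|\ \Sigma\subseteq\bigcup_jQ_{s_j}(z_j)\,,\ s_j<\delta\bigg\}\,.$$
The same formula with $r^k$ in place of $h(r)$ defines $\PP^k$. Only small values of $r$ matter, and explicit formulas for gauges are meant for such $r$.
\end{definition}

\begin{remark}
Suitable weak solutions of the Navier-Stokes equations, and solutions of Scheffer's inequality, satisfy (\ref{lei}) with $d\equiv0$ and $\bar C=2$. Theorem \ref{main} therefore strengthens \cite[Theorem A]{leiren}. On the other hand, the proof of Theorem \ref{sharp} uses the room left by the constant $\bar C>1$ and the absolute values in (\ref{lei}). We do not claim that (\ref{test}) is necessary for Scheffer's exact inequality, or for the equations themselves.
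\end{remark}

\begin{remark}\label{potential}
The proof of Theorem \ref{main} is unchanged if the factor $|d|^2$ in (\ref{lei}) is replaced by any non-negative function in $L^1(0,T;L^\infty_{\mathrm{loc}}(\Omega))$. Since $|\n[f(d)]:\n d|\leq(12|d|^2+4)|\n d|^2$, the choice $1+|d|^2$ covers suitable weak solutions of (\ref{system}) directly.
\end{remark}

Several ingredients come from earlier work. We quote the $\e$-regularity lemma of \cite{koch}, and our decay estimate is a variant of those in \cite{ckn,lin,ladyser,leiren}. The idea of giving each scale its own share of the dissipation is that of Lei and Ren, who divide it into layers in space-time. We divide it by position and frequency, as Katz and Pavlovi\'c \cite{kp} did for the hyperdissipative equations, using a packing estimate of Dorronsoro type \cite{dorronsoro}. The new steps are the square-root lower bound (Lemma \ref{many}) and the covering argument which exploits it (Lemma \ref{cover}).

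The example takes three devices from Scheffer \cite{scheffer85,scheffer87}: a cascade onto a Cantor set, rapid switching in time, and the use of the pressure of one vortex to move energy elsewhere. Modulated Beltrami waves appear as in \cite{dls}, and a cascade which passes on almost all of its energy is also the mechanism of \cite{tao}. The new steps here are Proposition \ref{flux} and the averaging identity (\ref{average}).

\section{Motivation}\label{motivation}
\noindent
We first explain why the lack of a maximum principle costs nothing, and then where the integral in (\ref{test}) comes from. We write $a\lesssim b$ if $a\leq cb$ for a universal constant $c$; subscripts indicate other quantities on which $c$ may depend.

\subsection{The director term}
Denote the left-hand side of (\ref{lei}) by $\mathcal E_\phi(t)$, and set
$$\mathcal I_\phi(t):=\int_0^t\bigg\{\int_\Omega|v|^2|\phi_t+\D\phi|\,dx+\bigg|\int_\Omega\F\cdot\n\phi\,dx\bigg|\bigg\}\,d\tau\,.$$

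\begin{lemma}\label{gronwall}
Assume (\ref{spaces}) and (\ref{lei}), and let $B$ be an open ball with $\overline B\subset\Omega$. There is $K<\infty$ such that, for all non-negative $\phi\in\mathcal C_0^\infty(B\times(0,\infty))$,
\begin{equation}\label{reduced}
\boxed{\ \mathcal E_\phi(t)\leq K\,\mathcal I_\phi(t)\quad\text{for a.e. }t\in(0,T)\,.\ }
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{spaces}), $d\in L^2(0,T;H^2(B))$. Since $H^2(B)\hookrightarrow L^\infty(B)$, the function $a(t):=\bar C\|d(t)\|_{L^\infty(B)}^2$ is integrable on $(0,T)$. The function $\mathcal E_\phi$ is essentially bounded, and (\ref{lei}) gives
$$\mathcal E_\phi(t)\leq\bar C\,\mathcal I_\phi(t)+\int_0^ta(\tau)\,\mathcal E_\phi(\tau)\,d\tau\,.$$
As $\mathcal I_\phi$ is non-decreasing, Gr\"onwall's lemma yields (\ref{reduced}) with $K=\bar C\exp\int_0^Ta$.
\end{proof}

\noindent
Unlike (\ref{lei}), the inequality (\ref{reduced}) is invariant under the natural scaling, and it involves $d$ only through $\n d$. In particular we may subtract from $d$ any bounded function of time.

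\subsection{Energy cascade heuristics}
This paragraph is only a guide, and is not used in the proofs. Imagine that a unit amount of energy is carried by $N$ eddies of size $r$ and speed $a$, so that $Na^2r^3\approx1$. The eddies need a time of order $r/a$ to pass their energy to eddies of half the size. During this time viscosity removes the fraction
$$\frac1{r^2}\cdot\frac ra=\frac1{ar}\approx\sqrt{Nr}$$
of the energy. A cascade with $N_k$ eddies of size $r_k=2^{-k}$ should therefore keep a positive amount of energy exactly when $\sum_k\sqrt{N_kr_k}<\infty$. To produce a set of positive $\PP^h$-measure one needs $N_k\gtrsim1/h(r_k)$, which leads to (\ref{test}). If one charged each eddy only the minimal dissipation $\e r$ provided by $\e$-regularity, one would find instead the condition $\sum_kN_kr_k<\infty$, which corresponds to a single power of the logarithm.

\section{Proof of Theorem \ref{main}}\label{secmain}
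\noindent
We will deduce Theorem \ref{main} from Lemma \ref{many}, which shows that singular points lie in many strongly dissipating dyadic cells, and from a general covering lemma. We begin with notation.

Let $r_k:=2^{-k}$. A {\em cell} of generation $k\in\N$ is a set $R=P\times I$, where $P\subset\R^3$ is a half-open dyadic cube of side $r_R:=r_k$ and $I$ is a half-open dyadic interval of length $r_k^2$. Each cell is the disjoint union of $32$ cells of the next generation, its {\em children}. We write $3P$ and $3I$ for the concentric dilates. For $z=(x_0,t_0)$ we use the centered cylinders
$$Q^*_\rho(z):=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2)\,.$$
If $z\in R=P\times I$ and $r=r_R$, then
\begin{equation}\label{geometry}
Q_r^*(z)\subseteq3P\times3I\subseteq Q^*_{4r}(z)\,.
\end{equation}

Suppose that (\ref{spaces})--(\ref{lei}) hold. Fix a ball $B$ and a constant $K$ as in Lemma \ref{gronwall}, and a cell $R_0$, of generation $k_0$, such that
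\begin{equation}\label{root}
\overline{Q^*_{16r_{k_0}}(z)}\subset B\times(0,T)\quad\text{for all }z\in R_0\,.
\end{equation}
For $z=(x_0,t_0)\in R_0$ and $0<\rho\leq16r_{k_0}$, define
$$A_z(\rho):=\frac1\rho\esssup_{|t-t_0|<\rho^2}\int_{B_\rho(x_0)}|v|^2\,dx\,,\qquad E_z(\rho):=\frac1\rho\iint_{Q_\rho^*(z)}|\n v|^2\,,$$
$$C_z(\rho):=\frac1{\rho^2}\iint_{Q^*_\rho(z)}|v|^3\,,\qquad D_z(\rho):=\frac1{\rho^2}\iint_{Q^*_\rho(z)}|p|^{\frac32}\,.$$
These are finite, since $v\in L^{10/3}(B\times(0,T))$ by (\ref{spaces}) and interpolation.

Fix a non-negative radial $\eta\in\mathcal C_0^\infty(B_1(0))$ with integral one, and let $\eta_r:=r^{-3}\eta(\cdot/r)$. Convolutions are taken in $x$ only. For a cell $R=P\times I\subseteq R_0$ with $r=r_R$, define
\begin{equation}\label{beta}
\beta_R:=r^{-\frac12}\int_{3I}\|v(t)-\eta_r*v(t)\|^2_{L^4(3P)}\,dt\,,\qquad b_R:=\sum_{R'\subseteq R}\beta_{R'}\,,
\end{equation}
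where the sum runs over all cells contained in $R$, including $R$. One should think of $\beta_R$ as the dissipation near $R$ at length scale $r_R$. The following two propositions are proved in Section \ref{technical}.

\begin{prop}[Packing estimate]\label{packing}
If $z\in R\subseteq R_0$, then $b_R\lesssim r_R\,E_z(8r_R)$.
\end{prop}

\begin{prop}[Decay estimate]\label{decay}
There are a universal integer $m\geq4$ and a universal constant $c_1$ with the following property. Set
$$\theta:=2^{-m}\,,\qquad X_z:=C_z+\theta^3D_z\,.$$
If $z\in R\subseteq R_0$ and $\rho=16r_R$, then
\begin{equation}\label{energy}
A_z(\rho/2)+E_z(\rho/2)\lesssim_KX_z(\rho)^{\frac23}+X_z(\rho)
\end{equation}
and
\begin{equation}\label{step}
X_z(\theta\rho)\leq\tfrac14X_z(\rho)+c_1A_z(\rho/2)^{\frac12}\,\frac{\beta_R}{r_R}\,.
\end{equation}
\end{prop}

\noindent
We also need the following result. It is the case $q=6$, $\bar\rho=1$ of \cite[Lemma 1]{koch}, which extends \cite[Proposition 1]{ckn}.

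\begin{lemma}[$L^3$ $\e$-regularity, \cite{koch}]\label{epsreg}
For each $K\in(0,\infty)$ there is $\bar\e>0$ such that the following holds. Let $(u,d,p)$ satisfy the analogues of (\ref{spaces})--(\ref{pressure}) on $Q_1:=B_1\times(-1,0)$. Suppose that, for a.e.\ $t\in(-1,0)$ and all non-negative $\phi\in\mathcal C_0^\infty(B_1\times(-1,\infty))$,
\begin{align*}
&\int_{B_1\times\{t\}}|v|^2\phi\,dx+\int_{-1}^t\int_{B_1}|\n v|^2\phi\,dx\,d\tau\\
&\quad\leq K\int_{-1}^t\bigg\{\int_{B_1}\left[|v|^2|\phi_t+\D\phi|+(|u|^3+|\n d|^3)|\n\phi|+|d|^2|\n d|^2\phi\right]dx\\
&\hspace{9em}+\bigg|\int_{B_1}p\,u\cdot\n\phi\,dx\bigg|\bigg\}\,d\tau\,.
\end{align*}
If $\iint_{Q_1}\left(|u|^3+|\n d|^3+|p|^{3/2}+|d|^6\right)\leq\bar\e$, then $v\in L^\infty(B_{1/2}\times(-\frac14,0))$.
\end{lemma}

\noindent
Together these give the main lemma.

\begin{lemma}[Dissipative cells]\label{many}
There are $\kappa>0$ and $k_1,M\in\N$ such that the following holds. For every $z\in\Sg\cap R_0$ and every $l\in\N$, the point $z$ lies in at least $l$ cells $R\subseteq R_0$ of generation at most $k_1+Ml$ which satisfy
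\begin{equation}\label{dissipative}
\boxed{\ \beta_R>\kappa\sqrt{r_R\,b_R}\,.\ }
\end{equation}
\end{lemma}

\noindent
We call a cell {\em dissipative} if it satisfies (\ref{dissipative}).

\begin{proof}[Proof of Lemma \ref{many}]
Fix $z=(x_0,t_0)\in\Sg\cap R_0$ and omit it from the notation. No constant below depends on $z$. Let $R\subseteq R_0$ be any cell containing $z$, and let $\rho=16r_R$. We first show that
\begin{equation}\label{lower}
X(\rho)\geq\e_0
\end{equation}
for some $\e_0=\e_0(K)>0$. Put $s:=\rho/4$ and $t_1:=t_0+s^2/8$, and let $\bar d(t)$ be the mean of $d(\cdot,t)$ over $B_s(x_0)$. On $Q_1$, define
$$(\tilde u,\tilde d,\tilde p)(x,t):=(su,\ d-\bar d,\ s^2p)(x_0+sx,\,t_1+s^2t)\,.$$
By Young's inequality,
$$|\F-pu|\leq\tfrac12|u|^3+\tfrac32|u||\n d|^2\leq|u|^3+|\n d|^3\,.$$
In view of (\ref{reduced}) and its invariance properties, the new triple therefore satisfies the local energy inequality of Lemma \ref{epsreg}. It also inherits (\ref{spaces})--(\ref{pressure}). Since $\tilde d(\cdot,t)$ has mean zero, the Sobolev-Poincar\'e inequality gives $\iint_{Q_1}|\tilde d|^6\lesssim A(\rho/2)^3$. Hence
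$$\iint_{Q_1}\left(|\tilde u|^3+|\n\tilde d|^3+|\tilde p|^{\frac32}+|\tilde d|^6\right)\lesssim X(\rho)+A(\rho/2)^3\,.$$
If $X(\rho)$ were small enough in terms of $K$, then by (\ref{energy}) the left-hand side would be at most $\bar\e$. Lemma \ref{epsreg} would then show that $v$ is bounded in $B_{s/2}(x_0)\times(t_0-\frac{s^2}8,t_0+\frac{s^2}8)$, contrary to $z\in\Sg$. This proves (\ref{lower}).

By (\ref{lower}), the right-hand side of (\ref{energy}) is $\lesssim_KX(\rho)$. Propositions \ref{packing} and \ref{decay} thus give constants $c_2,c_3>0$, depending only on $K$, such that
$$X(\theta\rho)\leq\tfrac14X(\rho)+c_2X(\rho)^{\frac12}\frac{\beta_R}{r_R}\,,\qquad b_R\leq c_3r_RX(\rho)\,.$$
Set $\kappa:=(4c_2\sqrt{c_3})^{-1}$. If $R$ is not dissipative, then $\beta_R\leq\kappa\sqrt{c_3}\,r_RX(\rho)^{1/2}$, and so
\begin{equation}\label{half}
X(\theta\rho)\leq\tfrac12X(\rho)\,.
\end{equation}
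For every $R$, the inclusion of the cylinders gives
\begin{equation}\label{trivial}
X(\theta\rho)\leq\theta^{-2}X(\rho)=2^{2m}X(\rho)\,.
\end{equation}

Now let $R_i$ be the cell of generation $k_0+mi$ containing $z$, and let $\rho_i:=16r_{R_i}=\theta^i\rho_0$. Let $n(j)$ be the number of dissipative cells among $R_0,\dots,R_{j-1}$. By (\ref{lower}), (\ref{half}) and (\ref{trivial}),
$$\e_0\leq X(\rho_j)\leq2^{2m\,n(j)}\,2^{-(j-n(j))}X(\rho_0)\,.$$
Moreover $X(\rho_0)\leq\rho_0^{-2}\iint_{B\times(0,T)}(|v|^3+|p|^{3/2})\leq2^{j_0}\e_0$ for some $j_0\in\N$ independent of $z$. Therefore $(2m+1)\,n(j)\geq j-j_0$. Taking $j=j_0+(2m+1)l$ proves the lemma, with $k_1=k_0+mj_0$ and $M=m(2m+1)$.
\end{proof}

\noindent
The remaining step concerns only numbers attached to cells. For a gauge $h$, set
\begin{equation}\label{alpha}
\alpha_k:=\sqrt{r_k/h(r_k)}\,.
\end{equation}
This sequence is non-increasing, and the integral of $(rh(r))^{-1/2}$ over $(r_{k+1},r_k)$ lies between $\alpha_{k+1}\log2$ and $\alpha_k\log2$. Hence (\ref{test}) is equivalent to $\sum_k\alpha_k=\infty$.

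\begin{lemma}[Covering lemma]\label{cover}
Let $R_0$ be a cell and $\Sigma\subseteq R_0$. Let $(\beta_R)_{R\subseteq R_0}$ be non-negative numbers with finite sum, and set $b_R:=\sum_{R'\subseteq R}\beta_{R'}$. Suppose that there are $\kappa>0$ and $k_1,M\in\N$ such that, for each $l\in\N$, each point of $\Sigma$ lies in at least $l$ cells $R\subseteq R_0$ of generation at most $k_1+Ml$ satisfying (\ref{dissipative}). Then $\PP^h(\Sigma)=0$ for every gauge $h$ satisfying (\ref{test}).
\end{lemma}

\noindent
Granting this for a moment, we can conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Every point of $\Omega_T$ lies in a cell $R_0$ which satisfies (\ref{root}) for some ball $B$ with $\overline B\subset\Omega$. For such a cell, the numbers $\beta_R$ in (\ref{beta}) have finite sum by Proposition \ref{packing}. Lemmas \ref{many} and \ref{cover} then give $\PP^h(\Sg\cap R_0)=0$. There are only countably many cells, so $\PP^h(\Sg)=0$.
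\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
We may assume $\Sigma\neq\emptyset$. For a cell $R\subseteq R_0$, let $\HH(R)$ be the infimum of $\sum_ih(r_{R_i})$ over all finite covers of $\Sigma\cap R$ by cells $R_i\subseteq R$. Thus $\HH(R)=0$ if $R$ misses $\Sigma$. Writing $\sum'$ for a sum over the children $R'$ of $R$, we have
\begin{equation}\label{recursion}
\HH(R)\leq h(r_R)\,,\qquad\HH(R)\leq{\sum}'\,\HH(R')\,,\qquad{\sum}'\,b_{R'}=b_R-\beta_R\,.
\end{equation}

Fix an integer $n$ larger than the generation of $R_0$. Give each dissipative cell of generation $k\leq n$ the weight $\omega_R:=\alpha_k$, and give all other cells the weight $\omega_R:=0$. For a cell $R\subseteq R_0$ which meets $\Sigma$, let
$$\Theta(R):=\min_{z\in\Sigma\cap R}\ \sum_{z\in R'\subseteq R}\omega_{R'}\,.$$
We claim that
\begin{equation}\label{induction}
\Theta(R)\sqrt{\HH(R)}\leq\frac2\kappa\sqrt{b_R}\,.
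\end{equation}
This is trivial for generations greater than $n$, where $\Theta(R)=0$. We proceed by downward induction on the generation. Suppose that (\ref{induction}) holds for the children of $R$ which meet $\Sigma$, and let $\Theta'$ be the least value of $\Theta$ on those children. Then $\Theta(R)=\omega_R+\Theta'$, and (\ref{recursion}) gives
$$(\Theta')^2\,\HH(R)\leq{\sum}'\,(\Theta')^2\,\HH(R')\leq\frac4{\kappa^2}(b_R-\beta_R)\,.$$
If $\omega_R=0$, this proves (\ref{induction}). Otherwise $R$ is dissipative, so that $b_R\geq\beta_R>0$ and
$$\omega_R\sqrt{\HH(R)}\leq\sqrt{r_R}\leq\frac{\beta_R}{\kappa\sqrt{b_R}}\leq\frac2\kappa\left(\sqrt{b_R}-\sqrt{b_R-\beta_R}\right).$$
Adding this to $\Theta'\sqrt{\HH(R)}\leq\frac2\kappa\sqrt{b_R-\beta_R}$ gives (\ref{induction}).

For $z\in\Sigma$, list the dissipative cells containing $z$ by increasing generation. The $l$-th has generation at most $k_1+Ml$. Since $\alpha_k$ is non-increasing,
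$$\Theta(R_0)\geq\sum_{l\geq1:\ k_1+Ml\leq n}\alpha_{k_1+Ml}\geq\frac1M\sum_{k=k_1+M}^n\alpha_k\,.$$
The right-hand side tends to infinity with $n$. As $\HH(R_0)$ and $b_{R_0}$ do not depend on $n$, (\ref{induction}) forces $\HH(R_0)=0$.

Finally, a cover by cells with $\sum_ih(r_{R_i})<h(\delta)$ uses only cells with $r_{R_i}<\delta$. Each cell of side $r$ lies in a cylinder of radius $2r$, and $h(2r)\leq2h(r)$. Hence $\PP^h(\Sigma)=0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}
\noindent
We now realize the cascade of Section \ref{motivation}. The plan is to construct $u$ together with a density $\varrho$ which is close to $|u|^2$ and which solves $\varrho_t+\dv\F=0$ exactly. For this we need to know which fluxes a divergence-free field can produce.

Let $H^\infty:=\bigcap_nH^n(\R^3)$, which is an algebra preserved by the Riesz transforms. For a divergence-free vector field $W\in H^\infty$, define
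$$p_W:=(-\D)^{-1}\dv\dv(W\otimes W)\in H^\infty\,,\qquad\T(W):=\dv\left[\left(\tfrac12|W|^2+p_W\right)W\right].$$
The map $\T$ is the restriction to the diagonal of a trilinear map, and it commutes with translations. Let $\jap x:=(1+|x|^2)^{1/2}$. Denote by $\mathscr W$ the space of smooth divergence-free fields $W$ on $\R^3$ for which $\jap x^7|\n^nW|$ is bounded for each $n\geq0$. The next proposition is proved in Section \ref{technical}.

\begin{prop}[Prescribing the energy flux]\label{flux}
Let $G$ be a smooth vector field on $\R^3$ such that $\jap x^{11}|\n^nG|$ is bounded for each $n\geq0$. Then there are finitely many fields $W_j\in\mathscr W$ such that $\dv G=\sum_j\T(W_j)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
After a translation, and after multiplying $h$ by a constant, we may assume that $0\in\Omega$ and $h(1)=1$. We will choose a small $\e\in(0,1)$ depending only on $\bar C$, and then a large $\lambda\geq1$. Implicit constants are independent of $\e$, $\lambda$ and $k$. Let $\ee:=(1,0,0)$.

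\medskip\noindent
{\bf Step 1: the Cantor set.} For $k\geq0$, let $N_k$ be the largest power of two not exceeding $1/h(r_k)$. Then $N_0=1$. Since $\frac12h(r_k)\leq h(r_{k+1})\leq h(r_k)$, we have $n_k:=N_{k+1}/N_k\in\{1,2\}$. By (\ref{alpha}) and the hypothesis on $h$,
\begin{equation}\label{summable}
\sum_k\sqrt{N_kr_k}\leq\sum_k\alpha_k<\infty\,.
\end{equation}
Let $\Lambda$ be the set of all sums $\sum_{i\geq0}\delta_ir_{i+1}\ee$ with digits $\delta_i\in\{0,n_i-1\}$, and let $\Lambda_k$ be the set of the partial sums over $i<k$. Then $\Lambda_k$ is a subset of $r_k\Z\ee$ with $N_k$ elements.

Let $\nu$ be the probability measure on $\Lambda$ obtained by choosing the digits independently and uniformly. A ball of radius $r\in(r_{k+1},r_k]$ meets at most four of the segments $y+[0,r_k]\ee$, $y\in\Lambda_k$. Its $\nu$-measure is therefore at most $4/N_k\leq8h(r_k)\leq16h(r)$. Also $\nu(\Omega)>0$, since $\nu([0,r_k]\ee)\geq1/N_k$ for all $k$. Hence, for any time $T_*$,
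\begin{equation}\label{positive}
\PP^h\big((\Lambda\cap\Omega)\times\{T_*\}\big)\geq\nu(\Omega)/16>0\,.
\end{equation}

\noindent
{\bf Step 2: the energy profiles.} Set
$$\Phi(x):=\jap x^{-12}\,,\qquad\Phi_1(x):=8\Phi(2x)\,,\qquad\Phi_2(x):=4\Phi(2x)+4\Phi(2x-\ee)\,.$$
For $y\in\{0,\ee\}$ and $s\in[\frac12,1]$, the function $\Phi^y_s(x):=s^{-3}\Phi(y+\frac{x-y}s)$ satisfies $\partial_s\Phi_s^y=-\dv(\frac{x-y}s\Phi^y_s)$. Integrating in $s$ gives
$$\Phi(x)-8\Phi(2x-y)=\dv G^y\,,\qquad G^y:=-\int_{1/2}^1\frac{x-y}s\,\Phi_s^y\,ds\,,$$
and Proposition \ref{flux} applies to $G^y$. We may thus fix, once and for all, finitely many fields $W_{n,j}\in\mathscr W$ such that
\begin{equation}\label{profile}
\Phi-\Phi_n=\sum_j\T(W_{n,j})\qquad\text{for }n=1,2\,.
\end{equation}
Define
$$a_k:=\frac\lambda{\sqrt{N_kr_k^3}}\,,\qquad\varrho_k(x):=a_k^2\sum_{y\in\Lambda_k}\Phi\Big(\frac{x-y}{r_k}\Big)\,.$$
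Then $\int\varrho_k=\lambda^2\int\Phi$. Since $a_{k+1}^2=8a_k^2/n_k$, we also have
\begin{equation}\label{next}
\varrho_{k+1}(x)=a_k^2\sum_{y\in\Lambda_k}\Phi_{n_k}\Big(\frac{x-y}{r_k}\Big)\,.
\end{equation}
The functions $\Phi$, $\Phi_1$ and $\Phi_2$ are pointwise comparable, and each of their derivatives is bounded by a multiple of $\Phi$. Hence every convex combination $\bar\varrho$ of $\varrho_k$ and $\varrho_{k+1}$ satisfies, for each $i\geq0$,
\begin{equation}\label{tame}
\varrho_k\lesssim\bar\varrho\lesssim\varrho_k\,,\qquad|\n^i\bar\varrho|\lesssim_ir_k^{-i}\bar\varrho\,,\qquad|\n^i\sqrt{\bar\varrho}|\lesssim_ir_k^{-i}\sqrt{\bar\varrho}\,.
\end{equation}

\noindent
{\bf Step 3: velocity fields with the right average flux.} Fix $k$ and such a convex combination $\bar\varrho$. The unit vector field
$$\mathbf b(x):=\Big(0,\ \sin\frac{x_1}{\e r_k},\ \cos\frac{x_1}{\e r_k}\Big)$$
satisfies $\e r_k\curl\mathbf b=\mathbf b$. Therefore
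$$V:=\e r_k\curl\left(\sqrt{\bar\varrho}\,\mathbf b\right)=\sqrt{\bar\varrho}\,\mathbf b+\e r_k\n\sqrt{\bar\varrho}\times\mathbf b$$
is divergence-free. By (\ref{tame}), it belongs to $H^\infty$ and satisfies
\begin{equation}\label{filler}
\big||V|-\sqrt{\bar\varrho}\big|\lesssim\e\sqrt{\bar\varrho}\,,\qquad|\n V|\lesssim(\e r_k)^{-1}\sqrt{\bar\varrho}\,.
\end{equation}
This field will carry most of the energy. To transport it, we add the smaller fields
$$W^{y,j}(x):=\e a_kW_{n_k,j}\Big(\frac{x-y}{r_k}\Big)\,,\qquad y\in\Lambda_k\,.$$
Since $\Lambda_k\subset r_k\Z\ee$, we have $\sum_{y\in\Lambda_k}\jap{(x-y)/r_k}^{-2}\lesssim1$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{conveyor}
\sum_{y,j}\left(|W^{y,j}|+r_k|\n W^{y,j}|\right)\lesssim\e a_k\sum_{y\in\Lambda_k}\Big\langle\frac{x-y}{r_k}\Big\rangle^{-7}\lesssim\e\sqrt{\varrho_k}\,.
\end{equation}
By scaling, (\ref{profile}) and (\ref{next}),
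\begin{equation}\label{diagonal}
2\sum_{y,j}\T(W^{y,j})=\frac{\varrho_k-\varrho_{k+1}}{\ell_k}\,,\qquad\text{where }\ \ell_k:=\frac{r_k}{2\e^3a_k}\,.
\end{equation}

We remove all interactions between these fields by averaging. Let $\xi_0$ and the $\xi_{y,j}$ be independent random variables, where $\xi_0$ is a uniformly chosen entry of the list $(1,-1)$ and each $\xi_{y,j}$ is a uniformly chosen entry of the list $(2,-1,-1)$. They are defined on a finite set $\Xi_k$ of equally likely outcomes. Put
$$u^\xi:=\xi_0V+\sum_{y,j}\xi_{y,j}W^{y,j}\,.$$
All the variables have mean zero, so a product of three of them has mean zero unless the three are the same variable. Moreover $\mathbb E\,\xi_0^3=0$ and $\mathbb E\,\xi_{y,j}^3=2$. Expanding $\T(u^\xi)$ by trilinearity and using (\ref{diagonal}), we obtain
\begin{equation}\label{average}
\boxed{\ \mathbb E\,\T(u^\xi)=\frac{\varrho_k-\varrho_{k+1}}{\ell_k}\,.\ }
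\end{equation}
By (\ref{tame}), (\ref{filler}) and (\ref{conveyor}), every outcome satisfies
\begin{equation}\label{outcome}
\big||u^\xi|^2-\bar\varrho\big|\lesssim\e\bar\varrho\,,\qquad|\n u^\xi|^2\lesssim(\e r_k)^{-2}\bar\varrho\qquad\text{on }\R^3\,.
\end{equation}
For fixed $k$, $\e$ and $\lambda$, the fields $u^\xi$ are bounded in every $H^n$, uniformly over the outcome and over the choice of $\bar\varrho$. The functions $\T(u^\xi)$ are therefore bounded in $\mathcal C^2(\R^3)$ with the same uniformity.

\medskip\noindent
{\bf Step 4: switching in time.} We have $\ell_kr_k^{-2}=\sqrt{N_kr_k}/(2\e^3\lambda)$. By (\ref{summable}), we can choose $\lambda$ so large that
\begin{equation}\label{loss}
\sum_{k\geq0}\frac{\ell_k}{(\e r_k)^2}<\min\{\e,T\}\,.
\end{equation}
Let $t_k:=\sum_{i<k}\ell_i$ and $T_*:=\lim_kt_k<T$. Let $\bar\varrho(t)$, $0\leq t<T_*$, be the function which equals $\varrho_k$ at $t_k$ and is affine in $t$ on each $[t_k,t_{k+1}]$.

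Divide $[t_k,t_{k+1})$ into $L_k$ equal intervals, which we call cycles; $L_k$ is chosen below. Divide the cycle starting at time $s$ into $\#\Xi_k$ equal intervals, one for each outcome. On each of them, let $u$ be the corresponding time-independent field $u^\xi$, constructed from $\bar\varrho=\bar\varrho(s)$. Set $u:=0$ for $t\geq T_*$, and set $p(t):=p_{u(t)}$ and $d:=0$. Then $\dv\F=\T(u)$.

Properties (\ref{divfree}) and (\ref{pressure}) hold by construction. By (\ref{outcome}) and (\ref{loss}), $u$ belongs to $L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))$, and hence to $L^3(\R^3\times(0,T))$. The Calder\'on-Zygmund inequality gives $p\in L^{3/2}(\R^3\times(0,T))$. Thus (\ref{spaces}) holds.

For $0\leq t<T_*$, define
$$\varrho(t):=\varrho_0-\int_0^t\T(u(\tau))\,d\tau\,.$$
By (\ref{average}), $\varrho$ and $\bar\varrho$ agree at the endpoints of every cycle. If $t$ belongs to a cycle in $[t_k,t_{k+1})$ starting at $s$, then
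$$\|\varrho(t)-\bar\varrho(s)\|_{\mathcal C^2(\R^3)}\lesssim_{k,\e,\lambda}1/L_k\,.$$
Since $\Omega$ is bounded, $\inf_\Omega\varrho_k>0$. We may therefore choose $L_k$ so large that
$$|\varrho(t)-\bar\varrho(s)|+|\D(\varrho(t)-\bar\varrho(s))|\leq\e\bar\varrho(s)\qquad\text{on }\Omega\,.$$
Combine this with (\ref{tame}) and (\ref{outcome}). For $\e\leq\frac12$ we obtain a universal constant $c$ such that, on $\Omega\times[0,T_*)$,
\begin{equation}\label{density}
\varrho>0\,,\qquad\big||u|^2-\varrho\big|\leq c\e\varrho\,,\qquad|\n u|^2+|\D\varrho|\leq\gamma(t)\varrho\,,
\end{equation}
where $\gamma(t):=c(\e r_k)^{-2}$ on $[t_k,t_{k+1})$. By (\ref{loss}), $\int_0^{T_*}\gamma\leq c\e$. We require $c\e<1$.

\medskip\noindent
{\bf Step 5: the local energy inequality.} Let $\phi\in\mathcal C_0^\infty(\Omega\times(0,\infty))$ be non-negative. The function $Y(t):=\int_{\Omega\times\{t\}}\varrho\phi\,dx$ is locally Lipschitz on $[0,T_*)$, and $Y(0)=0$. Since $\varrho_t=-\dv\F$, for a.e.\ $t$ we have
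$$Y'=\int_\Omega\varrho(\phi_t+\D\phi)\,dx-\int_\Omega\phi\,\D\varrho\,dx+\int_\Omega\F\cdot\n\phi\,dx\leq\gamma Y+\frac{\mathcal I_\phi'}{1-c\e}\,,$$
by (\ref{density}). Gr\"onwall's lemma gives $Y(t)\leq e^{c\e}(1-c\e)^{-1}\mathcal I_\phi(t)$. Using (\ref{density}) again, and the monotonicity of $\mathcal I_\phi$, we find for $t<T_*$ that
$$\mathcal E_\phi(t)\leq(1+c\e)Y(t)+\int_0^t\gamma Y\,d\tau\leq\frac{(1+2c\e)\,e^{c\e}}{1-c\e}\,\mathcal I_\phi(t)\,.$$
Since $\bar C>1$, we can fix $\e$ so small that the last fraction is at most $\bar C$. This proves (\ref{lei}) for $t<T_*$. For $t\geq T_*$ we have $\mathcal E_\phi(t)=\int_0^{T_*}\!\int_\Omega|\n u|^2\phi$, so (\ref{lei}) follows by letting $t\nearrow T_*$ in the inequality just proved.

\medskip\noindent
{\bf Step 6: the singular set.} Each $x\in\Lambda\cap\Omega$ lies within distance $r_k$ of $\Lambda_k$. Provided $\e$ is small, (\ref{tame}) and (\ref{outcome}) give
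$$|u|^2\gtrsim\varrho_k\gtrsim a_k^2\geq r_k^{-2}\qquad\text{on }B_{r_k}(x)\times[t_k,t_{k+1})\,,$$
where we used $N_k\leq2^k$. These sets shrink to the point $(x,T_*)$, which therefore belongs to $\Sg$. By (\ref{positive}), $\PP^h(\Sg)>0$.
\end{proof}

\section{Proofs of technical propositions}\label{technical}

\subsection{Proof of Proposition \ref{packing}}
We use two standard facts (see \cite{dpv}). First, the embedding $H^{3/4}\hookrightarrow L^4$ on the unit cube of $\R^3$ gives, by scaling, for every cube $P'$ of side $s$,
\begin{equation}\label{fractional}
\|w\|_{L^4(3P')}^2\lesssim s^{-\frac32}\|w\|^2_{L^2(3P')}+\int_{3P'}\int_{3P'}\frac{|w(x)-w(y)|^2}{|x-y|^{9/2}}\,dx\,dy\,.
\end{equation}
Second, the same double integral taken over $\R^3\times\R^3$ is a constant multiple of $\int|\xi|^{3/2}|\hat w(\xi)|^2\,d\xi$.

Let $g\in H^1(\R^3)$ and $g_j:=g-\eta_{r_j}*g$. Since $\eta$ is radial with integral one,
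$$|\hat g_j(\xi)|\lesssim\min\{s_j^2,1\}\,|\hat g(\xi)|\,,\qquad s_j:=r_j|\xi|\,.$$
As $P'$ runs over the dyadic cubes of side $r_j$, the cubes $3P'$ have bounded overlap. Summing (\ref{fractional}) therefore gives
\begin{align*}
r_j^{-\frac12}\sum_{P'}\|g_j\|^2_{L^4(3P')}&\lesssim\int|\xi|^2\left(s_j^{-2}+s_j^{-\frac12}\right)|\hat g_j|^2\,d\xi\\
&\lesssim\int\min\left\{s_j^2,s_j^{-\frac12}\right\}|\xi|^2|\hat g|^2\,d\xi\,.
\end{align*}
The sum over $j$ of $\min\{s_j^2,s_j^{-1/2}\}$ is bounded uniformly in $\xi$. Hence
\begin{equation}\label{square}
\sum_jr_j^{-\frac12}\sum_{P'\text{ of side }r_j}\|g_j\|^2_{L^4(3P')}\lesssim\|\n g\|^2_{L^2(\R^3)}\,.
\end{equation}

Now let $z=(x_0,t_0)\in R=P\times I$ and $r=r_R$. Choose $\chi\in\mathcal C_0^\infty(B_{8r}(x_0))$ with $\chi=1$ on $B_{5r}(x_0)$ and $r|\n\chi|+|\chi|\lesssim1$. For a.e.\ $t\in3I$, let $\bar v(t)$ be the mean of $v(t)$ over $B_{8r}(x_0)$, and set $g(t):=\chi\,(v(t)-\bar v(t))$. Poincar\'e's inequality gives
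$$\|\n g(t)\|_{L^2(\R^3)}\lesssim\|\n v(t)\|_{L^2(B_{8r}(x_0))}\,.$$
If $R'=P'\times I'\subseteq R$ has generation $j$, then $3I'\subseteq3I$ and, by (\ref{geometry}), $3P'\subseteq3P\subseteq B_{4r}(x_0)$. It follows that $v-\eta_{r_j}*v=g_j$ on $3P'\times3I'$. For each $j$, almost every $t$ belongs to $3I'$ for at most three dyadic intervals $I'$ of length $r_j^2$. Integrating (\ref{square}) over $3I$, we conclude that
$$b_R\lesssim\int_{3I}\|\n v(t)\|^2_{L^2(B_{8r}(x_0))}\,dt\leq8r\,E_z(8r)\,.$$
This proves Proposition \ref{packing}. \hfill$\Box$

\subsection{Proof of Proposition \ref{decay}}
We omit the center $z$ from the notation, and write $r=r_R$ and $\rho=16r$. For now, $\theta\in(0,\frac1{16}]$ is arbitrary.

Take a non-negative $\phi\in\mathcal C_0^\infty(Q^*_\rho)$ with $\phi=1$ on $Q^*_{\rho/2}$ and $\rho|\n\phi|+\rho^2|\phi_t+\D\phi|\lesssim1$. Since $|\F|\lesssim|v|^3+|p|^{3/2}$, the inequality (\ref{reduced}) and H\"older's inequality give
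\begin{equation}\label{cacc}
A(\rho/2)+E(\rho/2)\lesssim K\left[C(\rho)^{\frac23}+C(\rho)+D(\rho)\right].
\end{equation}

To estimate $C(\theta\rho)$, write $v=\eta_r*v+w$, and note that $\theta\rho\leq r$. For a.e.\ $t$ we have
$$\sup_{B_r}|\eta_r*v|^3\lesssim r^{-3}\int_{B_{2r}}|v|^3\,dx\,,$$
so that
$$\frac1{(\theta\rho)^2}\iint_{Q^*_{\theta\rho}}|\eta_r*v|^3\lesssim\theta\,C(\rho)\,.$$
For a.e.\ $t$ with $|t-t_0|<r^2$, we have $\|w\|_{L^2(B_r)}\leq2\|v\|_{L^2(B_{2r})}\lesssim(rA(\rho/2))^{1/2}$. By the Cauchy-Schwarz inequality, (\ref{geometry}) and (\ref{beta}),
$$\iint_{Q^*_r}|w|^3\leq\int_{t_0-r^2}^{t_0+r^2}\|w\|_{L^2(B_r)}\|w\|^2_{L^4(B_r)}\,dt\lesssim r\,A(\rho/2)^{\frac12}\beta_R\,.$$
Together these estimates give
\begin{equation}\label{cdecay}
C(\theta\rho)\lesssim\theta\,C(\rho)+\theta^{-2}A(\rho/2)^{\frac12}\,\frac{\beta_R}r\,.
\end{equation}

For the pressure, write $p=p_1+p_2$ with $p_1:=(-\D)^{-1}\dv\dv(\mathbf 1_{B_\rho}J)$. Since $|J|\leq|v|^2$, the Calder\'on-Zygmund inequality gives $\int_{\R^3}|p_1|^{3/2}\lesssim\int_{B_\rho}|v|^3$. By (\ref{pressure}), $p_2(\cdot,t)$ is harmonic in $B_\rho$ for a.e.\ $t$. Hence
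$$\int_{B_{\theta\rho}}|p_2|^{\frac32}\,dx\lesssim\theta^3\int_{B_\rho}|p_2|^{\frac32}\,dx\lesssim\theta^3\int_{B_\rho}\left(|p|^{\frac32}+|v|^3\right)dx\,.$$
Integrating in time, we obtain
\begin{equation}\label{ddecay}
D(\theta\rho)\lesssim\theta\,D(\rho)+\theta^{-2}C(\rho)\,.
\end{equation}

Adding $\theta^3$ times (\ref{ddecay}) to (\ref{cdecay}) shows that $X=C+\theta^3D$ satisfies
$$X(\theta\rho)\leq c\,\theta X(\rho)+c\,\theta^{-2}A(\rho/2)^{\frac12}\,\frac{\beta_R}r$$
with a universal constant $c$. Fix $\theta=2^{-m}$, $m\geq4$, with $c\theta\leq\frac14$. This gives (\ref{step}). As $\theta$ is now a universal constant, (\ref{cacc}) gives (\ref{energy}). \hfill$\Box$

\subsection{Proof of Proposition \ref{flux}}
Let $\mathscr L$ be the set of all finite sums $\sum_j\T(W_j)$ with $W_j\in\mathscr W$. It is invariant under translations. It is a real vector space, because $\T(aW)=a^3\T(W)$ for all $a\in\R$. We must show that $\dv G\in\mathscr L$. Let $\Gamma(x):=(4\pi|x|)^{-1}$, and for $x\neq0$ set
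$$g_{ab}:=\n\partial_a\partial_b\Gamma\,,\qquad1\leq a,b\leq3\,.$$

We first show that
\begin{equation}\label{building}
w\cdot g_{ab}\in\mathscr L\quad\text{whenever }w\in\mathscr W\text{ vanishes on }B_1(0)\,.
\end{equation}
Fix a non-zero $q\in\mathcal C_0^\infty((0,1))$ and a unit vector $\omega$, and put
$$U(x):=q(|x|)\,\omega\times x\,,\qquad Z(x):=\int_{|x|}^\infty q(s)^2s\,ds\,.$$
Both are smooth and supported in $B_1(0)$, and $U$ is divergence-free. We have
$$(U\cdot\n)U=-q^2\,(x-(x\cdot\omega)\omega)=\n Z-(\partial_\omega Z)\,\omega\,.$$
Hence $-\D p_U=\D Z-\partial_\omega^2Z$, that is, $p_U=-Z-\partial_\omega^2(\Gamma*Z)$. Since $Z$ is radial, Newton's theorem gives
$$p_U=-\Big(\int Z\Big)\,\partial_\omega^2\Gamma\quad\text{outside }B_1(0)\,,\qquad\text{where }\int Z>0\,.$$
If $w\in\mathscr W$ vanishes on $B_1(0)$, then $|w||U|\equiv0$. Thus $|w\pm U|^2=|w|^2+|U|^2$ and $p_{w\pm U}=p_w+p_U$, which implies
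$$\T(w+U)+\T(w-U)-2\T(w)=2\,w\cdot\n p_U\,.$$
Therefore $w\cdot\n\partial_\omega^2\Gamma\in\mathscr L$ for every $\omega$, and (\ref{building}) follows by polarization in $\omega$.

Next we check that the vectors $g_{ab}(x)$ span $\R^3$ for each $x\neq0$. If $\zeta$ is orthogonal to all of them, then $\partial_a\partial_b\partial_\zeta\Gamma(x)=0$ for all $a,b$. Multiplying by $x_a$, summing over $a$ and using Euler's identity for homogeneous functions, we get $\n^2\Gamma(x)\zeta=0$. The matrix $\n^2\Gamma(x)$ is a positive multiple of $3x\otimes x-|x|^2\,\mathrm{Id}$, which is invertible. So $\zeta=0$. It follows that the symmetric matrix
$$\mathsf M:=\sum_{a,b}\left(|g_{ab}|^2\,\mathrm{Id}-g_{ab}\otimes g_{ab}\right),\qquad\zeta\cdot\mathsf M\zeta=\sum_{a,b}|\zeta\times g_{ab}|^2\,,$$
is positive definite on $\R^3\setminus\{0\}$. Its inverse is smooth there and homogeneous of degree $8$, while each $g_{ab}$ is homogeneous of degree $-4$.

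Suppose now that $G$ vanishes on $B_1(0)$, and define
$$\Psi_{ab}:=g_{ab}\times(\mathsf M^{-1}G)\,,\qquad w_{ab}:=\curl\Psi_{ab}\,.$$
These fields are smooth and vanish on $B_1(0)$, and all their derivatives are $O(\jap x^{4-11})$. In particular $w_{ab}\in\mathscr W$. The identity $(g\times y)\times g=|g|^2y-(g\cdot y)g$ shows that $\sum_{a,b}\Psi_{ab}\times g_{ab}=G$. Taking the divergence, and using $\curl g_{ab}=0$ and (\ref{building}), we obtain
$$\dv G=\sum_{a,b}w_{ab}\cdot g_{ab}\in\mathscr L\,.$$

For a general $G$, choose $\chi\in\mathcal C_0^\infty(B_2(0))$ with $\chi=1$ on $B_1(0)$. Then $(1-\chi)G$ vanishes on $B_1(0)$, and $\chi G$ vanishes on $B_1(3\ee)$. By the previous case and translation invariance, the divergences of both fields lie in $\mathscr L$. This proves Proposition \ref{flux}. \hfill$\Box$

\end{document}
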